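# Spontaneous emission in the exponential model: exact populations for an arbitrary reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spontaneous emission in the exponential Nikitin model has been described by an imaginary coupling. We replace this coupling by a quantum reservoir and determine the final populations without weak-coupling, Markov or rotating-wave approximations. Let $\alpha$ be the sweep rate and $\beta$ the initial inverse temperature. Let $\Delta F$ be the free energy needed to hold the atom in the rising level. At $\beta=2\pi/\alpha$, the final population of that level is exactly $e^{-\beta\Delta F}$. At every other temperature it lies between $e^{-\beta\Delta F}$ and $e^{-2\pi\Delta F/\alpha}$, and both bounds are optimal. The results hold for any finite reservoir and for a bosonic field, uniformly in the number of modes. For initially degenerate levels, $\Delta F$ is elementary for every spectral density. The Nikitin formula and the zero-temperature dissipative Landau–Zener probability appear as limiting cases.

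## Introduction

Spontaneous emission limits the coherent control of atoms, molecules and artificial qubits. Exactly solvable driven models usually include it through a non-Hermitian term, which keeps the Schrödinger equation two-dimensional. The emitted field is then absent from the description, together with its temperature, its memory and the level shifts it produces.

Kammogne and Fai [1] took this approach for the exponential model of Nikitin [2], and expressed the propagator for a complex coupling through confluent hypergeometric functions. Ostrovsky [3] solved multistate exponential models with special coupling patterns. Zlatanov et al. [4] solved the Bloch equations for an exponential pulse with Markovian dephasing.

Microscopic reservoirs have been studied mostly for linear sweeps. Ao and Rammer [5] treated limiting regimes, and Nalbach and Thorwart [6] computed finite-temperature probabilities numerically. Joye et al. [7] proved results for slow driving and weak coupling. The closest exact result is due to Wubs et al. [8] and Saito et al. [9], who found the Landau–Zener probability at arbitrary coupling and zero temperature. We know of no exact finite-temperature probability for a swept two-level system with a general reservoir.

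In this work we obtain such a probability for the exponential model, together with optimal bounds at all temperatures. Our tool is a relation between the amplitudes of opposite sweeps. As a statement about matrix differential equations, this relation is not new in substance. It is a degenerate-band form of Sinitsyn's connection formula [10], and it underlies a block of the monodromy relation used by Boalch [11] and Xu [12]. We give a short independent proof. Our contributions are the thermal population formula, the bounds, and their extension to a radiation continuum. Gibbs weights were also found by Li et al. [13] in an integrable annealing model, whereas we assume no integrability.

The paper is organized as follows. Section I defines the model, and Sec. II constructs the transition amplitudes. Section III derives the populations, and Sec. IV evaluates the free energy that controls them. Section V compares the results with known formulas and shows that the bounds are optimal.

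## I. Exponential model with a reservoir

We set $\hbar=k_B=1$. The Hamiltonian of Ref. [1] is
$$\tfrac12(Ae^{\alpha t}+\epsilon)\sigma_z+\delta\sigma_x,$$
where a constant in the exponent has been absorbed in $A$. For complex $\delta$, the squared norm changes at the rate $2\,\mathrm{Im}\,\delta\,\langle\sigma_x\rangle$. This rate can have either sign, so the populations can exceed one.

We keep the same detuning and describe emission by a reservoir:
$$H(t)=H_0+\tfrac12x(t)\sigma_z,\qquad x(t)=Ae^{\alpha t},\qquad A,\alpha>0. \tag{1.1}$$
The static operator $H_0$ contains the atom, the reservoir and their interaction. We consider two cases.

**(a) Finite reservoir.** Here $H_0$ is an arbitrary Hermitian matrix on the joint space. The reservoir may be interacting, and it may couple to every component of the atom.

**(b) Radiation field.** Here $\delta$ and the couplings $g_k$ are real, and there are $N$ modes with frequencies $\omega_k>0$:
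$$H_0=\tfrac{\epsilon}{2}\sigma_z+\sigma_x(\delta+X)+H_R, \tag{1.2}$$
$$H_R=\sum_k\omega_ka_k^\dagger a_k,\qquad X=\sum_kg_k(a_k+a_k^\dagger).$$
Two moments of the couplings will be needed:
$$\Lambda=\sum_k g_k^2/\omega_k,\qquad M=\sum_k g_k^2\,\omega_k. \tag{1.3}$$
The first is the reorganization energy. A continuum is obtained by letting $N\to\infty$ with $\Lambda$ and $M$ bounded.

Let $P=|1\rangle\langle1|$ project on the rising level, $\sigma_z=+1$, and let $Q=1-P$. We write $H_0=D+V$, where $D=PH_0P+QH_0Q$ and $V$ is the part that flips the atom. The restriction of $PH_0P$ to the range of $P$ is denoted by $H_1$. We define
$$Z=\mathrm{Tr}\,e^{-\beta H_0},\qquad Z_1=\mathrm{Tr}\,e^{-\beta H_1},\qquad e^{-\beta\Delta F}=Z_1/Z. \tag{1.4}$$
The min–max principle gives $\Delta F\ge0$.

At $t=-\infty$ the sweep is absent, and the coupled system is in the equilibrium state $e^{-\beta H_0}/Z$. We seek
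$$P_1(t)=\mathrm{Tr}\,P\rho(t),\qquad P_1=\lim_{t\to+\infty}P_1(t).$$
The other level has population $1-P_1$. The sweep rate defines a second inverse temperature,
$$\beta_*=2\pi/\alpha. \tag{1.5}$$

## II. Methods

We treat case (a) first. Case (b) is reduced to it in Sec. III C.

### A. Schrödinger picture

Since $\sigma_z/2=1/2-Q$, removing a global phase turns the Schrödinger equation into
$$i\frac{d\Psi}{dt}=\big[H_0-x(t)Q\big]\Psi. \tag{2.1}$$
We temporarily allow $A$ to be any nonzero complex number with $\mathrm{Im}\,A\le0$. The propagator $U_A(s,t)$, which maps $\Psi(t)$ to $\Psi(s)$, is an entire function of $A$. Equation (2.1) gives
$$\frac{d}{dt}\|\Psi\|^2=-2\,\mathrm{Im}\,x(t)\,\|Q\Psi\|^2\ge0.$$
Backward propagation is therefore a contraction:
$$\|U_A(s,t)\|\le1\qquad(s\le t). \tag{2.2}$$

Choose orthonormal eigenbases $H_0\psi_n=E_n\psi_n$ and $H_1\chi_m=\mathcal E_m\chi_m$, and set
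$$f_{nm}(A;s,t)=e^{iE_ns-i\mathcal E_mt}\,\langle\psi_n|U_A(s,t)|\chi_m\rangle. \tag{2.3}$$
For real $A$, the number $|f_{nm}|^2$ is the probability of going from $\psi_n$ at time $s$ to $\chi_m$ at time $t$.

### B. Asymptotic limits

Differentiating Eq. (2.3) and using Eq. (2.2), we find
$$|\partial_sf_{nm}|\le|A|e^{\alpha s}. \tag{2.4}$$

To control the final time, we introduce the corrected vector
$$\tilde\chi_m(t)=\chi_m+V\chi_m/x(t).$$
We have $H_0\chi_m=\mathcal E_m\chi_m+V\chi_m$, and $V\chi_m$ lies in the range of $Q$. Hence
$$(H_0-xQ-\mathcal E_m)\tilde\chi_m=(H_0-\mathcal E_m)V\chi_m/x.$$
Together with $\partial_tU_A(s,t)=iU_A(s,t)(H_0-xQ)$, this gives
$$\partial_t\big[e^{-i\mathcal E_mt}U_A(s,t)\tilde\chi_m\big]
=\frac{e^{-i\mathcal E_mt}}{x(t)}\,U_A(s,t)\big[i(H_0-\mathcal E_m)-\alpha\big]V\chi_m. \tag{2.5}$$

By Eq. (2.2), the right side has norm at most $C_me^{-\alpha t}/|A|$, with $C_m$ independent of $A$ and $s$. The difference $\tilde\chi_m-\chi_m$ obeys a bound of the same form. Combining these bounds with Eq. (2.4), we conclude that
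$$f_{nm}(A)=\lim_{s\to-\infty,\;t\to+\infty}f_{nm}(A;s,t) \tag{2.6}$$
exists, uniformly on compact subsets of $\{\mathrm{Im}\,A\le0,\ A\ne0\}$. The limit is therefore continuous on this set and holomorphic in its interior.

## III. Results

### A. Probability amplitudes

Rescaling $A$ is the same as translating time:
$$U_{Ae^{\alpha\tau}}(s,t)=U_A(s+\tau,t+\tau),\qquad \tau\in\mathbb R.$$
With $w_{nm}=\mathcal E_m-E_n$, Eqs. (2.3) and (2.6) then give
$$f_{nm}(Ae^{\alpha\tau})=e^{iw_{nm}\tau}f_{nm}(A).$$
Thus $A^{-iw_{nm}/\alpha}f_{nm}(A)$ is constant along every ray in the lower half-plane. It is holomorphic there, so it is constant. By continuity,
$$f_{nm}(A)=c_{nm}A^{iw_{nm}/\alpha},\qquad-\pi\le\arg A\le0.$$
Comparing the two boundary rays, we obtain for $A>0$
$$f_{nm}(-A)=e^{\beta_*w_{nm}/2}f_{nm}(A). \tag{3.1}$$

The evolution is unitary on both boundary rays, so
$$\sum_n\overline{f_{nm}(\pm A)}\,f_{nm'}(\pm A)=\delta_{mm'}. \tag{3.2}$$
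The probabilities $p^\pm_{nm}=|f_{nm}(\pm A)|^2$ consequently satisfy
$$p^+_{nm}=e^{-\beta_*w_{nm}}p^-_{nm},\qquad\sum_np^\pm_{nm}=1,\qquad\sum_mp^\pm_{nm}\le1. \tag{3.3}$$

### B. Final state and probabilities

For the thermal initial state, Eq. (2.3) yields
$$\lim_{t\to\infty}e^{i(\mathcal E_m-\mathcal E_{m'})t}\langle\chi_m|\rho(t)|\chi_{m'}\rangle
=\frac1Z\sum_ne^{-\beta E_n}\,\overline{f_{nm}(A)}\,f_{nm'}(A). \tag{3.4}$$
Equation (3.1) can be rewritten as
$$e^{-\beta_*E_n/2}f_{nm}(A)=e^{-\beta_*\mathcal E_m/2}f_{nm}(-A).$$
At $\beta=\beta_*$, we substitute this into Eq. (3.4) and apply Eq. (3.2) to the opposite sweep. The right side of Eq. (3.4) becomes $\delta_{mm'}e^{-\beta_*\mathcal E_m}/Z$. This proves our first result:
$$\boxed{\ \lim_{t\to\infty}P\rho(t)P=\frac{e^{-\beta H_1}}{Z},\qquad P_1=e^{-\beta\Delta F}\qquad(\beta=2\pi/\alpha).\ } \tag{3.5}$$

For arbitrary $\beta$, we use an exponential average of the kind familiar from work fluctuation relations [14]:
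$$\varphi(\lambda)=\ln\sum_{n,m}p^-_{nm}\,\frac{e^{-\beta\mathcal E_m}}{Z_1}\,e^{\lambda w_{nm}}. \tag{3.6}$$
This function is convex by Hölder's inequality. The three relations in Eq. (3.3) give
$$\varphi(0)=0,\qquad\varphi(-\beta_*)=0, \tag{3.7}$$
$$\varphi(\beta)=\ln\Big[\frac1{Z_1}\sum_{n,m}p^-_{nm}e^{-\beta E_n}\Big]\le\beta\Delta F, \tag{3.8}$$
$$\varphi(\beta-\beta_*)=\ln\Big[\frac1{Z_1}\sum_{n,m}p^+_{nm}e^{-\beta E_n}\Big]=\beta\Delta F+\ln P_1. \tag{3.9}$$

Put $\lambda=\beta-\beta_*$. There are two cases.

- If $\beta\ge\beta_*$, then $0\le\lambda<\beta$. A convex function is nonnegative outside the interval between two of its zeros, and it lies below its chord on $[0,\beta]$. Hence
$$0\le\varphi(\lambda)\le\frac\lambda\beta\varphi(\beta)\le\lambda\Delta F.$$
- If $\beta\le\beta_*$, then $-\beta_*<\lambda\le0$. The function is nonpositive between its zeros, and it lies above the extension of the same chord. Hence
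$$0\ge\varphi(\lambda)\ge\frac\lambda\beta\varphi(\beta)\ge\lambda\Delta F.$$

Inserting Eq. (3.9), we obtain our second result, valid at every temperature:
$$\boxed{\ \min\!\Big(\beta,\frac{2\pi}\alpha\Big)\Delta F\ \le\ -\ln P_1\ \le\ \max\!\Big(\beta,\frac{2\pi}\alpha\Big)\Delta F.\ } \tag{3.10}$$
Here $\Delta F$ is evaluated at the actual inverse temperature $\beta$. The two bounds coincide at $\beta=\beta_*$.

The same proof applies to $H_0-x(t)K$ for any nonnegative matrix $K$ with a nontrivial kernel. One takes $P$ to be the projector on that kernel and replaces $V\chi_m$ by $K^{-1}V\chi_m$ in $\tilde\chi_m$, with the inverse taken on the range of $K$. This covers, for example, several atoms swept together, where $P_1$ is the probability that all of them end in level 1.

### C. Passage to a radiation continuum

Irreversible emission requires infinitely many modes. We must therefore show that $P_1(t)$ reaches its limit in a time that does not grow with the size of the reservoir.

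For a finite reservoir, the equations of motion are
$$\frac{dP_1}{dt}=i\langle[V,P]\rangle,\qquad\frac{d\langle V\rangle}{dt}=i\langle[D,V]\rangle-x\,\frac{dP_1}{dt}.$$
Solving the second for $dP_1/dt$ and integrating by parts gives
$$P_1-P_1(t)=\frac{\langle V\rangle_t}{x(t)}+\int_t^\infty\frac{i\langle[D,V]\rangle_s-\alpha\langle V\rangle_s}{x(s)}\,ds. \tag{3.11}$$

We apply this to model (1.2) restricted to at most $L$ photons, which is a finite reservoir. The projector $\Pi_L$ on this subspace commutes with $D$, $P$ and $H_R$. The expectation values in Eq. (3.11) are therefore those of the untruncated operators
$$V=\sigma_x(\delta+X),\qquad i[D,V]=-\epsilon\sigma_y(\delta+X)+\sigma_xY, \tag{3.12}$$
where $Y=i\sum_k\omega_kg_k(a_k^\dagger-a_k)$.

*Bound on the field.* Let $Z_R=\mathrm{Tr}\,e^{-\beta H_R}$ on the full Fock space, and let $S$ be the von Neumann entropy of $\rho(t)$. Define
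$$u(t)=\langle H_R\rangle_t-S/\beta+\beta^{-1}\ln(2Z_R).$$
Take $\sigma=\sigma_x$ or $\sigma_y$, and any real $r$. Displacing the oscillators shows that $H_R+r\sigma X$ is unitarily equivalent to $H_R-r^2\Lambda$. The Gibbs variational principle then gives
$$u+r\langle\sigma X\rangle+r^2\Lambda\ge0\qquad\text{for all real } r.$$
The same inequality holds with $Y$ and $M$ in place of $X$ and $\Lambda$. Hence $u\ge0$ and
$$|\langle\sigma X\rangle|\le2\sqrt{\Lambda u},\qquad|\langle\sigma Y\rangle|\le2\sqrt{Mu}. \tag{3.13}$$

*Bound on $u(0)$.* Integrating $d\langle H_0-xQ\rangle/dt=-\dot x\langle Q\rangle$ up to $t=0$ gives
$$\langle H_0\rangle_0-\langle H_0\rangle_{-\infty}=A\langle Q\rangle_0-\int_{-\infty}^0\dot x\,\langle Q\rangle\,dt\le A.$$
The entropy is conserved. The initial state minimizes the free energy of the truncated model, so we may compare it with a maximally mixed atom and a truncated free thermal field:
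$$\langle H_0\rangle_{-\infty}-S/\beta\le-\beta^{-1}\ln\big(2Z_R^{(L)}\big).$$
Choose $L$ large enough that $\beta^{-1}\ln\big(Z_R/Z_R^{(L)}\big)\le\alpha$. Using Eq. (3.13), we then find
$$u(0)\le b+2\sqrt{\Lambda u(0)},\qquad b=A+\alpha+|\epsilon|/2+|\delta|.$$
It follows that $\sqrt{u(0)}\le\sqrt b+2\sqrt\Lambda$.

*Later times.* We have $\dot u=-\langle\sigma_xY\rangle\le2\sqrt{Mu}$. Therefore, for $t\ge0$,
$$\sqrt{u(t)}\le\sqrt b+2\sqrt\Lambda+\sqrt M\,t.$$
By Eqs. (3.12) and (3.13), the numerators in Eq. (3.11) grow at most linearly. Thus
$$|P_1(t)-P_1|\le C(1+t)e^{-\alpha t},\qquad t\ge0. \tag{3.14}$$
The constant $C$ depends only on $\alpha,A,\epsilon,\delta$ and on upper bounds for $\Lambda$ and $M$. It is independent of $N$, $\beta$ and the large cutoff $L$.

*Removing the cutoff.* Fix $N$. The operator $X$ is infinitesimally bounded relative to $H_R$, so vectors of finite photon number form a core for $H_0$. It follows that $D+\Pi_LV\Pi_L\to H_0$ in the strong resolvent sense. By the min–max principle, the eigenvalues of the truncated model decrease to those of $H_0$, so $Z^{(L)}\to Z$. Likewise $Z_1^{(L)}\to Z_1$. The truncated Gibbs states converge strongly to a state of trace one, and hence converge in trace norm [15].

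The state $\rho(t)$ is the initial Gibbs state conjugated by
$$\mathcal T\exp\Big[i\int_{-\infty}^tx(s)\,e^{iH_0(s-t)}Qe^{-iH_0(s-t)}\,ds\Big].$$
The $j$th term of this series has norm at most $(x(t)/\alpha)^j/j!$ and converges strongly as $L\to\infty$. Hence $P_1^{(L)}(t)\to P_1(t)$ for each $t$. Equation (3.14) allows the limits $L\to\infty$ and $t\to\infty$ to be exchanged.

Equations (3.10) and (3.14) therefore hold for the untruncated field. In particular, for every number of modes,
$$\big|P_1(t)-e^{-\beta\Delta F}\big|\le C(1+t)e^{-\alpha t}\qquad(\beta=\beta_*,\ t\ge0). \tag{3.15}$$
Since $C$ does not depend on $N$, Eqs. (3.10) and (3.15) pass to any continuum limit of $P_1(t)$ and $\Delta F$ taken with $\Lambda$ and $M$ bounded. This remains true when $N\to\infty$ is taken before $t\to\infty$.

### D. Interpretation of the results

The function $e^{\alpha t}$ is periodic in imaginary time with period $\beta_*$, and half a period reverses the sweep. A thermal state also carries an imaginary period, namely $\beta$. When the two periods agree, the whole history of emission and reabsorption reduces to an equilibrium quantity. The temperature $\alpha/2\pi$ has the same form as the Unruh temperature [16].

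Any temperature can be matched by choosing the sweep rate, and all other parameters remain free. At 10 mK the required rate is about $8\times10^9\ \mathrm{s}^{-1}$. Measuring the final population then gives $\Delta F$ without measuring work or observing the reservoir. For a finite reservoir, Eq. (3.5) also shows that finding the atom in level 1 leaves the reservoir exactly in the Gibbs state of $H_1$.

Away from the matching point, Eq. (3.10) fixes the sign of the deviation. The population is at least $Z_1/Z$ for a colder reservoir and at most $Z_1/Z$ for a hotter one. As $\beta\to\infty$, only one of the bounds remains nontrivial. It becomes $P_1\le e^{-2\pi(\mathcal E_0-E_0)/\alpha}$, where $\mathcal E_0$ and $E_0$ are the ground energies of $H_1$ and $H_0$.

## IV. Free energies of the model

For the radiation field, $H_1=\epsilon/2+H_R$, so $Z_1=e^{-\beta\epsilon/2}Z_R$.

Suppose first that $\epsilon=0$. Then $\sigma_x$ commutes with $H_0$, although it does not commute with $H(t)$. Displacing the oscillators in each eigenspace of $\sigma_x$ gives
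$$Z=2\cosh(\beta\delta)\,e^{\beta\Lambda}Z_R,\qquad\Delta F=\Lambda+\beta^{-1}\ln(2\cosh\beta\delta). \tag{4.1}$$
The bounds (3.10) are thus explicit at all temperatures. At $\beta=\beta_*$ we obtain
$$\boxed{\ P_1=\frac{e^{-2\pi\Lambda/\alpha}}{2\cosh(2\pi\delta/\alpha)}\qquad(\epsilon=0).\ } \tag{4.2}$$
This expression includes all multiphoton and counter-rotating processes, yet the reservoir enters only through $\Lambda$. For the Ohmic spectral density $\sum_kg_k^2\,\delta(\omega-\omega_k)\to\eta\,\omega e^{-\omega/\omega_c}$, one has $\Lambda=\eta\omega_c$ and $M=2\eta\omega_c^3$. Equation (4.2) then holds for every coupling strength $\eta$.

For general $\epsilon$, note that $\langle\sigma_z\rangle=0$ in the Gibbs state with $\epsilon=0$, because that state commutes with $\sigma_x$. The Peierls–Bogoliubov and Golden–Thompson inequalities [15] therefore give
$$Z(0)\le Z(\epsilon)\le\cosh(\beta\epsilon/2)\,Z(0).$$
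At $\beta=\beta_*$, the exact population $Z_1/Z$ consequently satisfies
$$\frac{e^{-\beta\Lambda}}{(1+e^{\beta\epsilon})\cosh\beta\delta}\le P_1\le\frac{e^{-\beta(\Lambda+\epsilon/2)}}{2\cosh\beta\delta}. \tag{4.3}$$

## V. Similarity with the Nikitin and Landau–Zener formulas

Without a reservoir, $H_0$ has energies $\pm E/2$, where $E=\sqrt{\epsilon^2+4\delta^2}$. Let $p$ be the probability of reaching level 1 from the ground state. By Eq. (3.3), the probability of reaching it from the other eigenstate is $1-p$. Equation (3.5) becomes
$$p\,e^{\pi E/\alpha}+(1-p)\,e^{-\pi E/\alpha}=e^{-\pi\epsilon/\alpha}.$$
Its solution is Nikitin's formula [2]:
$$p=\frac{e^{-\pi\epsilon/\alpha}-e^{-\pi E/\alpha}}{2\sinh(\pi E/\alpha)}. \tag{5.1}$$

This example shows that both bounds in Eq. (3.10) are optimal. Fix $\alpha$ and $\beta$.

- For $\delta=0$, the population is conserved and equals $e^{-\beta\Delta F}$. Varying $\epsilon$ produces every $\Delta F>0$.
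- Let $\epsilon\to-\infty$ with $\delta^2/|\epsilon|=d$ fixed. Then $E\to\infty$ and $(E+\epsilon)/2\to d$. Hence $\Delta F\to d$, and Eq. (5.1) gives $P_1\to e^{-\beta_*d}$.

Both ends of the interval are thus reached or approached for every $\Delta F>0$. No better continuous bounds can be expressed through $\alpha$, $\beta$ and $\Delta F$ alone.

Finally, restore a finite reservoir and let $\epsilon\to-\infty$ with $\alpha=v/|\epsilon|$. Near the crossing the detuning becomes linear with slope $v$, and the matching temperature tends to zero. If $H_1$ has a unique ground state $\chi_0$, second-order perturbation theory gives
$$\mathcal E_0-E_0=\|V\chi_0\|^2/|\epsilon|+O(\epsilon^{-2}).$$
Since $\beta_*=2\pi|\epsilon|/v$, the exact population (3.5) tends to
$$\exp\!\big(-2\pi\|V\chi_0\|^2/v\big). \tag{5.2}$$
For the coupling (1.2), $\|V\chi_0\|^2=\delta^2+\sum_kg_k^2$. Equation (5.2) is the zero-temperature survival probability of Refs. [8, 9]. That probability is therefore the endpoint of a line of exact results, $T=\alpha/2\pi$, which extends to all positive temperatures.

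## Conclusion

We have treated spontaneous emission in the exponential model with a quantum reservoir in place of an imaginary coupling. At the temperature $\alpha/2\pi$, the final population is exactly a ratio of partition functions, whatever the coupling strength. At all other temperatures, the same free energy gives optimal upper and lower bounds. A convergence estimate that is uniform in the number of modes carries these statements to a radiation continuum. For initially degenerate levels, the result is the closed formula (4.2).

The exact formula concerns final populations at the matching temperature. It does not give the transient populations, and at other temperatures we have obtained bounds only. A natural next case is the Demkov–Kunike sweep, which is also periodic in imaginary time but has poles that the continuation must avoid.
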